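# A Short Proof of MSO Kernelization on Trees of Fixed Height, and Its Consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajarský and Hliněný proved that every labelled tree of height $h$ can be pruned, without changing the truth of a given MSO sentence, to a kernel whose size is $h$-fold exponential in the numbers of quantifiers and labels. We prove their theorem, with the original thresholds, by one structural induction on the formula and a short count. No games, composition theorems or minimal counterexamples are needed for it. For $h\ge2$ the count also lowers the top of the tower from quadratic to linear. We then derive their extension to counting MSO, and their result that FO and MSO are equally expressive on graph classes of bounded shrub-depth.

## 1. Introduction

Properties definable in monadic second-order logic (MSO) can be decided in linear time on trees and, by Courcelle's theorem [4], on graphs of bounded tree-width. The dependence on the formula, however, is non-elementary already on trees unless P = NP [8]. Gajarský and Hliněný [9, Theorem 3.2] showed that it becomes elementary once the height of the tree is fixed. Their algorithm has a single rule: if a node has too many isomorphic limbs, delete one of them. Here "too many" depends on the level of the node, but not on the size of the limbs.

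The difficulty lies in the set quantifiers, since one set may mark many large isomorphic limbs in pairwise different ways. The proof in [9] therefore makes the limbs small first. It does so by a minimal-counterexample argument nested in an induction on the formula.

Other routes are known. Eickmeyer, Elberfeld, and Harwath [5, Section 5] prove a threshold lemma for components of bounded size, and combine it with a composition lemma in an induction on the depth. Sankaran [17] obtains elementary kernels from a Feferman–Vaught theorem of Elberfeld, Grohe, and Tantau [6], with a quantitative bound extracted from its proof. Closest to our argument is a lemma of Lampis and Mitsou [14], extending Lampis [12]: a sentence with $q$ element and $s$ set quantifiers does not notice the deletion of one of more than $q2^{sn}$ interchangeable parts of size $n$. To get the rule of [9] from that lemma, one still needs an induction on the height to shrink the limbs, and then a comparison of the two thresholds.

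Our observation is that the limbs need not be small when the set is chosen. We shrink them *afterwards*, treating the set as a label. Only a subformula has to be preserved at that point, so the induction hypothesis already permits the shrinking. An argument of the same shape as the single lemma of [14] then proves the full rule, for limbs of any size (Lemma 3.3).

The other ideas are borrowed. The thresholds and the count of reduced trees come from [9]. Deleting or duplicating a limb found by the pigeonhole principle follows [12, 14], and a related use of that principle appears in the multiset automata of Elberfeld, Jakoby, and Tantau [7].

The whole proof of the main theorem is in Section 3.1. It does not depend on the later parts, which treat counting MSO (Section 3.2) and shrub-depth (Section 4).

## 2. Preliminaries

Trees are finite, rooted and unordered. In a *$t$-labelled* tree each node carries a subset of a fixed set of $t$ labels. Isomorphisms preserve the root and the labels.

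We fix $h\ge0$. In a tree of height at most $h$, a node at distance $j$ from the root has *level* $h-j$. A *limb* of a node $u$ is the subtree formed by a child of $u$ and all its descendants. Limbs of the same node are *siblings*, and the level of a limb is the level of its root. We write $T-B$ for the tree $T$ with the limb $B$ deleted.

MSO formulas are built from the atoms $x=y$, $\mathit{parent}(x,y)$, $L(x)$ for a label $L$, and $x\in X$, using $\neg$, $\vee$, the element quantifier $\exists x$ and the set quantifier $\exists X$. Every atom contains an element variable, so every sentence has an element quantifier. A free set variable is treated as a label. First-order (FO) formulas are those without set variables.

We put $\exp^{(0)}(x)=x$ and $\exp^{(i+1)}(x)=2^{\exp^{(i)}(x)}$.

## 3. MSO on Trees of Bounded Height

### 3.1. Obtaining the kernel

Fix $t,s\ge0$ and $q\ge1$, and let $k=t+3q+s$. The thresholds of [9] are
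$$N_0=2^k+1,\qquad R_i=q\,N_i^{\,s},\qquad N_{i+1}=2^k\,(R_i+1)^{N_i}. \tag{3.1}$$
A *reduction step* deletes one of more than $R_i$ isomorphic sibling limbs at some level $i$. A tree or a limb is *reduced* if no step is possible inside it. Every tree or limb reduces to a reduced one, since each step removes nodes.

**Theorem 3.1** (Gajarský and Hliněný [9], with a sharper bound in c). *Let $T$ be a $t$-labelled tree of height $h$, and let $\phi$ be an MSO sentence with $q$ element and $s$ set quantifiers.*

**a)** *If $B$ is one of more than $R_i$ isomorphic limbs of a node at level $i+1$, then $T\models\phi\iff T-B\models\phi$.*

**b)** *$T$ reduces to a reduced tree $T_0\subseteq T$, and $T\models\phi\iff T_0\models\phi$.*

**c)** *Such a tree $T_0$ can be computed from $T$ and $\phi$ in linear time, and*
$$|V(T_0)|\le\exp^{(h)}\big[16\,(t+q+s)(q+s)\big].$$
*If $h\ge2$, then even $|V(T_0)|\le\exp^{(h)}\big[16\,(t+q+s)\big]$.*

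The bound in [9] is the first one with $2^{h+5}-12$ in place of $16$.

We first record what the numbers $N_i$ count.

**Lemma 3.2.** *Over a fixed set of at most $k$ labels, there are at most $N_i$ non-isomorphic reduced limbs at level $i$.*

*Proof.* At level $0$ there are at most $2^k$. A reduced limb at level $i+1$ is determined by the labels of its root and by a multiplicity in $\{0,\dots,R_i\}$ for each reduced limb at level $i$. ∎

The next lemma is part a) in a form suitable for induction.

**Lemma 3.3.** *Let $a\le q$ and $b\le s$, and let $\psi(\bar x)$ have at most $a$ element and at most $b$ set quantifiers. Let $U$ be a tree of height at most $h$ with at most $k-b$ labels, and let $\bar v$ be a tuple of its nodes. Let $\mathcal B$ be a family of more than $aN_i^{\,b}$ isomorphic sibling limbs at level $i$, all avoiding $\bar v$. Then, for every $B\in\mathcal B$,*
$$U\models\psi(\bar v)\iff U-B\models\psi(\bar v).$$

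*Proof.* The structures $(U-B,\bar v)$ for $B\in\mathcal B$ are isomorphic, so the right-hand side does not depend on the choice of $B$. We use induction on $\psi$, for all choices of the other data at once. Atoms and connectives are immediate.

*(The case $\psi=\exists x\,\chi$.)* A node $w$ lies in at most one member of $\mathcal B$, so more than $(a-1)N_i^{\,b}\ge0$ members avoid it. For each such member $B$, induction gives
$$U\models\chi(\bar v,w)\iff U-B\models\chi(\bar v,w).$$
Hence a witness in $U$ is a witness in some $U-B$, and a witness in $U-B$ is a witness in $U$.

*(The case $\psi=\exists X\,\chi$.)* Let $m=aN_i^{\,b-1}$, so that $|\mathcal B|>mN_i$. For $A\subseteq V(U)$, let $U^A$ be $U$ with the new label $X$ placed on $A$. It has at most $k-(b-1)$ labels. Call a subfamily of $\mathcal B$ *uniform* if its members, labelled as in $U^A$, can all be reduced to the same limb up to isomorphism. By Lemma 3.2, among any $n$ members of $\mathcal B$ at least $n/N_i$ form a uniform family. We claim:

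$(\ast)$ *If $B$ lies in a uniform family of more than $m$ limbs, then $U^A$ and $U^A-B$ agree on $\chi(\bar v)$.*

Indeed, carry out the reductions that make this family isomorphic. They turn $U^A$ into a tree $W$ and $B$ into a limb $C$. The steps outside $B$ turn $U^A-B$ into $W-C$. By induction every step preserves the truth value of $\chi(\bar v)$, because it takes place in a limb avoiding $\bar v$ and $R_j\ge aN_j^{\,b-1}$ for all $j$. Also by induction, $W$ and $W-C$ agree on $\chi(\bar v)$, because $C$ is one of more than $m$ isomorphic siblings avoiding $\bar v$. This proves $(\ast)$.

Let $A$ be a witness in $U$. More than $m$ members of $\mathcal B$ form a uniform family. For $B$ among them, $A\setminus V(B)$ is a witness in $U-B$ by $(\ast)$.

Conversely, let $A$ be a witness in $U-B$. At least $mN_i$ members of $\mathcal B$ remain, so some $m$ of them form a uniform family. Extend $A$ to $B$ by copying it from one of these limbs (arbitrarily if $m=0$). Together with $B$ they form a uniform family of $m+1$ limbs, and the extended set is a witness in $U$ by $(\ast)$. ∎

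*Proof of Theorem 3.1.* **a)** Apply Lemma 3.3 with $a=q$, $b=s$ and the empty tuple.

**b)** Apply a) as long as possible.

**c)** We may assume $h\ge1$.

*(Size.)* Let $c=s+2$. From (3.1) we have $N_i>2^k\ge\max(q,2c)$ and $N_{i+1}\ge2^{N_i}\ge N_i^2$. In particular $R_i+1\le N_i^{\,s+1}$, and so $N_{i+1}\le N_i^{\,cN_i}\le2^{cN_i^2}$. The numbers $y_i=N_i^{\,2c}$ therefore satisfy
$$y_{i+1}\le2^{2c^2N_i^2}\le2^{N_i^4}\le2^{y_i}. \tag{3.2}$$
By Lemma 3.2, a node of $T_0$ at level $i+1$ has at most $R_iN_i<N_i^{\,c}$ children. Using $N_i^2\le N_{i+1}$, we get
$$|V(T_0)|\le(N_0N_1\cdots N_{h-1})^c\le N_{h-1}^{\,2c}=y_{h-1}.$$
Iterating (3.2) from $y_0\le2^{2c(k+1)}$ gives $y_{h-1}\le\exp^{(h)}[2c(k+1)]$. If $h\ge2$, we may start instead from $y_1\le2^{N_0^4}\le\exp^{(2)}[4(k+1)]$ and obtain $y_{h-1}\le\exp^{(h)}[4(k+1)]$. Both bounds follow, since $c\le2(q+s)$ and $k+1\le4(t+q+s)$.

*(Running time.)* As in [9], we adapt the tree isomorphism algorithm of [1, Section 3.2]. The labels of a node are given as $t$ bits. Let $T$ have $n$ nodes, $n_i$ of them at level $i$. Going up from level $0$, we reduce the subtrees rooted at level $i$ and number them from $\{1,\dots,n_i\}$, so that two get the same number exactly when they are isomorphic.

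To process level $i$, bucket-sort the nodes of level $i-1$ by their numbers. This gives each node of level $i$ a sorted list of its children. Keep at most $R_{i-1}$ children with each number. Then write, for each node, its label bits followed by the numbers in its list, sort these strings, and number the distinct ones. Strings can be sorted in time linear in their total length plus the alphabet size [1]. Level $i$ thus takes time $O((t+1)n_i+n_{i-1})$, which is linear in total.

Only the values $\min(R_i,n)$ are needed, so we evaluate (3.1) with arithmetic capped at $n$. The capped values are constant after $O(\log n)$ levels, and each costs $O(\log n)$ multiplications. ∎

**Corollary 3.4.** *For fixed $h\ge2$, an MSO sentence $\phi$ can be decided on labelled trees of height $h$ in time $\exp^{(h+1)}(O(|\phi|))$ plus time linear in the input. For $h=1$ the same holds with $|\phi|^2$ in place of $|\phi|$.*

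*Proof.* Discard the labels not occurring in $\phi$, compute $T_0$, and evaluate $\phi$ on it exhaustively in time $2^{O(|\phi|\cdot|V(T_0)|)}$. ∎

Under the Exponential Time Hypothesis, $h+1$ exponentials are necessary [13].

### 3.2. Modular counting

Counting MSO (CMSO) has additional atoms that state the residue of $|X|$ modulo a constant. Let $M$ be the least common multiple of the moduli in a CMSO sentence $\phi$. Keep $k=t+3q+s$, where now $q=0$ is allowed, and put $R_i=(q+M)N_i^{\,s}$ in (3.1). Let a reduction step delete exactly $M$ of more than $R_i$ isomorphic sibling limbs at level $i$.

**Theorem 3.5** (cf. [9, Theorem 3.5]). *Such steps preserve the truth value of $\phi$. They lead in linear time to a tree satisfying the bounds of Theorem 3.1 c) with $q+M$ in place of $q$.*

*Proof.* Repeat the proof of Lemma 3.3 with $a+M$ in place of $a$ in every threshold, and with $B$ standing for $M$ members of $\mathcal B$. Only two points change.

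First, the new atoms are preserved, since the number of deleted nodes with any given label is a multiple of $M$. Second, in the last paragraph more than $mN_i-M\ge(m-M)N_i$ limbs remain. So more than $m-M\ge0$ of them form a uniform family. Copying $A$ from one of these to all $M$ deleted limbs gives a uniform family of more than $m$ limbs.

The algorithm now discards children in groups of $M$. The present thresholds are at most those of Section 3.1 for the parameters $t,\,q+M,\,s$, so the size estimate applies. ∎

## 4. Consequences for Graphs of Bounded Shrub-depth

Graphs are finite, simple and non-empty, and may carry finitely many vertex labels. In MSO on graphs, adjacency replaces $\mathit{parent}$ and set variables range over vertex sets.

A *tree-model* [11] of a graph $G$, of depth $d\ge1$ and with $m$ colours, is a tree with leaf set $V(G)$ in which all leaves are at distance $d$ from the root. Each leaf has one of $m$ colours, and the adjacency of two vertices depends only on their colours and their distance in the tree. Let $\mathcal{TM}_m(d)$ be the class of graphs having such a model. It is closed under induced subgraphs. To start an induction, we let $\mathcal{TM}_m(0)$ be the class of graphs with at most $m$ vertices. A class has *bounded shrub-depth* if it is contained in some $\mathcal{TM}_m(d)$.

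**Theorem 4.1** ([9, Theorem 5.14]). *On $\mathcal{TM}_m(d)$, every MSO sentence is equivalent to an FO sentence.*

The proof in [9] uses well-quasi-ordering and unsplittable tree-models. Chen and Flum [3] also prove the theorem, and show how to define tree-models in FO. We follow the induction over components that [6] uses for tree-depth, replacing vertex deletion by a definable flip in the sense of [10, 2].

Given *parameters* $\bar z=(z_1,\dots,z_n)$ in $G$, the *trace* of a vertex $v$ is $\{j: vz_j\in E(G)\}$. Let $F$ be a symmetric relation on the subsets of $\{1,\dots,n\}$. The *flip* $G_{\bar z,F}$ complements the adjacency of any two distinct vertices whose traces are related by $F$, and records the traces in $n$ new labels. For fixed $F$, the flip is quantifier-free definable in $G$ from $\bar z$. Conversely, $G$ is quantifier-free definable in the flip without parameters.

**Lemma 4.2.** *Let $d\ge1$ and $m'=3m^22^{3m}$. Every $G\in\mathcal{TM}_m(d)$ has a flip with $3m$ parameters whose components all lie in $\mathcal{TM}_{m'}(d-1)$.*

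*Proof.* Fix a tree-model, and call the leaf sets of the limbs of its root *blocks*. There is a symmetric function $e(u,v)\in\{0,1\}$, depending only on the colours of $u$ and $v$, which gives the adjacency whenever $u,v$ lie in different blocks.

For each colour choose parameters of that colour in three different blocks, or in all blocks containing it if there are fewer. Pad the tuple by repetitions. Call a vertex *ordinary* if its block has no parameter. The colour of an ordinary vertex thus has parameters in three blocks.

For each occurring trace fix a representative vertex, ordinary if possible, and let $\hat u$ represent the trace of $u$. For any $u$ and any ordinary $v$,
$$e(u,v)=e(\hat u,v)=e(\hat u,\hat v).$$
The first equality holds because $u$ and $\hat u$ have the same adjacency to a parameter of the colour of $v$ outside both their blocks. The second holds because the ordinary vertices $v$ and $\hat v$ have the same adjacency to a parameter of the colour of $\hat u$.

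Flip the pairs $u,v$ with $e(\hat u,\hat v)=1$. Now no ordinary vertex has a neighbour outside its block, so each component meets at most $3m$ blocks. This settles $d=1$. For $d\ge2$, identify the roots of the corresponding limbs, and colour each leaf by its old colour, its trace and its block. This gives a tree-model of depth $d-1$, with at most $m'$ colours, of the flipped graph on these blocks. ∎

The *$r$-type* of a graph is the set of MSO sentences of quantifier rank at most $r$ that it satisfies. We use three standard facts [15, 16]. Over fixed labels there are finitely many $r$-types. Each is defined by an MSO sentence. The $r$-type of a disjoint union is determined by the $r$-types of its parts.

**Lemma 4.3.** **a)** *The connected graphs in $\mathcal{TM}_m(d)$ have bounded diameter.*

**b)** *For fixed $r$ and fixed labels there is $p$ such that the $r$-type of a graph is determined by the numbers of its components of each $r$-type, counted up to $p$.*

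*Proof.* a) Let $d\ge1$, and mark two vertices by new labels in a tree-model. An MSO sentence about the tree says that the marked vertices exist and are connected in the graph. There is one such sentence for each of the finitely many adjacency rules. By Theorem 3.1 it holds in a subtree of bounded size, so the two vertices are connected in an induced subgraph of bounded size.

b) By the facts above, it suffices to show for one graph $H$ of each type that the type of $n$ disjoint copies of $H$ is eventually constant in $n$. These graphs have tree-models of depth $2$, with colour set $V(H)$ and a common adjacency rule, whose roots have $n$ isomorphic limbs. Translate the sentences defining the types to these trees and apply Theorem 3.1 a). ∎

*Proof of Theorem 4.1.* We show by induction on $d$ that for every $m$ and every MSO sentence $\phi$ there is an FO sentence $\phi^*$ which implies $\phi$ on *all* graphs and is implied by $\phi$ on $\mathcal{TM}_m(d)$. For $d=0$, let $\phi^*$ list the models of $\phi$ with at most $m$ vertices.

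Let $d\ge1$, and let $r$ be the quantifier rank of $\phi$. Consider flips with $3m$ parameters. For each $F$ there is a sentence $\phi_F$ of rank $r$ such that $G\models\phi\iff G_{\bar z,F}\models\phi_F$ for all $G$ and $\bar z$. Lemma 4.3 gives a diameter bound $D$ for $\mathcal{TM}_{m'}(d-1)$, and a number $p$. Induction, applied to $\mathcal{TM}_{m'}(d-1)$, gives an FO sentence $\tau^*$ for each $r$-type $\tau$. Let $\theta_F$ state the following.

1. Vertices at distance at most $D+1$ are at distance at most $D$.
2. Every component satisfies some $\tau^*$.
3. The numbers of components satisfying the sentences $\tau^*$, counted up to $p$, agree with the numbers of components of the types $\tau$ in some model of $\phi_F$.

This is an FO sentence, since under (1) the components are the balls of radius $D$, and (3) is a finite disjunction.

Each $\tau^*$ implies $\tau$, and a component has only one type. So under (2) a component satisfies $\tau^*$ exactly when its type is $\tau$. By Lemma 4.3 b), $\theta_F$ therefore implies $\phi_F$ on all graphs. Conversely, $\phi_F$ implies $\theta_F$ when all components lie in $\mathcal{TM}_{m'}(d-1)$. By Lemma 4.2 we may take for $\phi^*$ the FO sentence saying that $G_{\bar z,F}\models\theta_F$ for some $\bar z$ and some $F$. ∎

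## 5. Conclusions

The logical content of the kernelization theorem is Lemma 3.3, and the only thing it uses about reduced limbs is their number. Their size matters only in the final estimate. Since connectives cost nothing in the induction, Theorems 3.1 and 3.5 remain true when $q$ and $s$ count the quantifiers along each branch of the formula rather than in total.
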